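\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\de}{d}
\newcommand{\D}{\mathcal{D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defin}{Definition}[section]

\begin{document}

\title{A short proof of the indivisibility of Urysohn spaces with finite distance sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A metric space is {\em indivisible} if, however its points are split into two
classes, one of the classes contains an isometric copy of the whole space. Sauer
proved that every countable Urysohn metric space with finitely many distances is
indivisible. We give a short, self-contained proof which treats all distance sets
alike. Points are coded by words whose letters are distances. Every sequence of
words containing the letter $0$ gives rise to a copy of the space, by an explicit
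formula, and an idempotent ultrafilter selects a sequence for which this copy is
monochromatic.
\end{abstract}

\section{Introduction}

Partition problems for homogeneous metric spaces lie between structural Ramsey
theory and the geometry of Banach spaces; the memoir \cite{NVT} is a general
reference. We recall the definitions and the history of the theorem to be proved.

By an {\em isometry} we mean a distance preserving map, not necessarily onto. Let
$\mathrm{M}=(M;\de)$ be a metric space whose set of distances is $\D$. It is
{\em homogeneous} if each isometry between finite subsets of $M$ extends to an
isometry of $M$ onto $M$. It is an {\em Urysohn metric space} if, in addition,
each finite metric space with distances in $\D$ admits an isometry into it. The
images of the isometries $M\to M$ are the {\em copies} of $\mathrm{M}$, and
$\mathrm{M}$ is {\em indivisible} if every colouring $\chi:M\to 2$ is constant on
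some copy.

Indivisibility of countable metric spaces was studied in \cite{DLPS}. Its
approximate version, oscillation stability, fails for the unit sphere of $\ell_2$
by a theorem of Odell and Schlumprecht \cite{OS}. For the Urysohn sphere,
Lopez-Abad and Nguyen Van Th\'e \cite{LANVT} reduced oscillation stability to the
indivisibility of the countable Urysohn spaces with $\D=\{0,1,\dots,m\}$, which
Nguyen Van Th\'e and Sauer \cite{NVTS} then established. Sauer \cite{Sa} went on
to prove indivisibility for every finite $\D$. This is Theorem~\ref{thm:final}
below. His proof splits $\D$ into blocks, develops amalgamation and extension
theorems for orbits of Kat\v{e}tov functions, and proceeds by one induction on the
rank of such functions and another, through quotient spaces, on the number of
blocks.

Later work has applied the Carlson--Simpson theorem to metric spaces coded by
words. Following Hubi\v{c}ka \cite{Hu}, Balko, Chodounsk\'y, Hubi\v{c}ka,
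Kone\v{c}n\'y, Ne\v{s}et\v{r}il and Vena \cite{BCH} showed that the spaces in
Sauer's theorem have finite big Ramsey degrees. For colourings of points this
gives some finite bound on the number of colours in a suitable copy, whereas
indivisibility asks for the bound $1$. Closest to the present paper is the proof
by Bice, de~Rancourt, Hubi\v{c}ka and Kone\v{c}n\'y \cite{BRHK} that the Urysohn
sphere is oscillation stable.

Our proof has three steps. In Section~\ref{sec:dist} the words over $\D$ which
contain $0$ are given a pseudometric with values in $\D$, so that they can be
mapped isometrically into $\mathrm{M}$. It is a discrete form of the pseudometric
of \cite[Section~4]{BRHK}. In Section~\ref{sec:copies} we show that {\em every}
sequence of such words yields an exact copy of $\mathrm{M}$, using only
concatenation and the operations $a\mapsto\max\{a,t\}$ on letters. This is the new
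point, and the reason why blocks, orbits and quotients are not needed. (Raising
small distances to a threshold has a forerunner in the levelling distance
functions of \cite{Sa}.) In Section~\ref{sec:words} we prove a partition theorem
for these operations. The argument there is the known ultrafilter method of Galvin
and Glazer, as developed by Gowers \cite{Go}; far more general theorems of the
same kind are due to Lupini \cite{Lu} and Solecki \cite{So}. The case we need is
short and is proved in full. Thus no Ramsey theorem is quoted, and the only
outside tools are Zorn's Lemma and the compactness of the space of ultrafilters on
a set.

\section{Notation and basic facts}

\noindent
Let $\mathrm{M}=(M;\de)$ be a countable Urysohn metric space with a finite set
$\D$ of distances, $0\in\D$. It is fixed for the rest of the paper.
\vskip 3pt

Both lemmas of this section are known, see \cite{NVT} and \cite{SaO}. A
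{\em pseudometric} satisfies the axioms of a metric, except that different points
may have distance $0$. An isometry defined on a pseudometric space need not be
injective.

\begin{lem}\label{lem:ext}
Let $X$ be a countable pseudometric space with distances in $\D$. Every isometry
$f$ of a finite, possibly empty, set $F\subseteq X$ into $\mathrm{M}$ extends to
an isometry of $X$ into $\mathrm{M}$.
\end{lem}
\begin{proof}
After identifying points at distance $0$ we may assume that $X$ is a metric space.
It suffices to add one point $x$ to $F$. Take any isometry $g:F\cup\{x\}\to M$. By
homogeneity there is an isometry $h:M\to M$ with $h\circ g=f$ on $F$. Then
$h\circ g$ is the required extension.
\end{proof}

For $a,b\in\D$ let
\[
a\oplus b=\max\{c\in\D : c\leq a+b\}.
\]
This operation is commutative and monotone, and
$\max\{a,b\}\leq a\oplus b\leq a+b$. In particular $a$, $b$ and $a\oplus b$ are
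the side lengths of a, possibly degenerate, triangle. We will often use that for
$a,b,c\in\D$ the inequalities $c\leq a+b$ and $c\leq a\oplus b$ are equivalent.

\begin{lem}\label{lem:assoc}
The operation $\oplus$ is associative.
\end{lem}
\begin{proof}
Let $a,b,c\in\D$. Lemma~\ref{lem:ext} provides points $x,y,z\in M$ with
$\de(x,y)=a$, $\de(y,z)=b$ and $\de(x,z)=a\oplus b$, and then a point $w\in M$
with $\de(z,w)=c$ and $\de(x,w)=(a\oplus b)\oplus c$. Hence
\[
(a\oplus b)\oplus c=\de(x,w)\leq a\oplus\de(y,w)\leq a\oplus(b\oplus c).
\]
Exchanging $a$ and $c$ gives the opposite inequality.
\end{proof}

Let $\D^*$ be the set of finite words over the alphabet $\D$, including the empty
word. The concatenation of $x$ and $y$ is $xy$, and $x(i)$ is the letter of $x$ at
position $i$, counted from $0$. For $r\in\D$ let $W_r$ be the set of nonempty
words whose smallest letter is $r$. Thus $W_0$ consists of the words in which $0$
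occurs. For $t\in\D$ let $x\vee t$ be the word obtained from $x$ by replacing
every letter $a$ by $\max\{a,t\}$. Note that
\begin{equation}\label{eq:hom}
(xy)\vee t=(x\vee t)(y\vee t)\quad\text{and}\quad
(x\vee s)\vee t=x\vee\max\{s,t\}.
\end{equation}

\section{Distance between words}\label{sec:dist}

One may think of a word as the list of the distances from a point to some
reference points. Differences of corresponding letters are then lower bounds for
the distance between two points, and sums are upper bounds. For arbitrary words
these bounds can conflict, so we read only an initial part of the two lists.

\begin{defin}\label{defin:rho}
Let $x,y\in W_0$ and $t\in\D$, and let $n$ be a position of both words. Then $x$
and $y$ are {\em $t$-close at $n$} if
\[
|x(i)-y(i)|\leq t\ \text{ for all } i\leq n
\qquad\text{and}\qquad x(n)\oplus y(n)\leq t.
\]
Let $\rho(x,y)$ be the least $t\in\D$ for which $x$ and $y$ are $t$-close at some
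position.
\end{defin}

Such a $t$ exists, as any two words in $W_0$ are $(\max\D)$-close at position $0$.

\begin{lem}\label{lem:rho}
The function $\rho$ is a pseudometric on $W_0$.
\end{lem}
\begin{proof}
It is symmetric, and $\rho(x,x)=0$ because $x$ is $0$-close to itself at any
position carrying the letter $0$.

Let $x,y$ be $s$-close at $n$ and let $y,z$ be $t$-close at $m$. By symmetry we
may assume $n\leq m$. Since $s\oplus t\leq s+t$, it suffices to show that $x,z$
are $(s\oplus t)$-close at $n$. Lemma~\ref{lem:assoc} allows us to omit brackets.
For $i\leq n$ we have
\[
z(i)\leq y(i)\oplus t\leq x(i)\oplus s\oplus t
\quad\text{and}\quad
x(i)\leq y(i)\oplus s\leq z(i)\oplus s\oplus t,
\]
so $|x(i)-z(i)|\leq s\oplus t$. Finally
$x(n)\oplus z(n)\leq x(n)\oplus y(n)\oplus t\leq s\oplus t$.
\end{proof}

\section{Copies of $\mathrm{M}$ in the space of words}\label{sec:copies}

\noindent
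Let $(v_n; n\in\omega)$ list the points of $M$, repetitions being allowed.

\begin{lem}\label{lem:copy}
Let $(w_n; n\in\omega)$ be any sequence of words in $W_0$, and let
\begin{equation}\label{eq:code}
x_n=\bigl(w_0\vee\de(v_n,v_0)\bigr)\cdots
\bigl(w_{n-1}\vee\de(v_n,v_{n-1})\bigr)\,w_n .
\end{equation}
Then $x_n\in W_0$ and $\rho(x_m,x_n)=\de(v_m,v_n)$ for all $m,n\in\omega$.
\end{lem}
\begin{proof}
The last factor $w_n$ of $x_n$ contains $0$. It equals $w_n\vee\de(v_n,v_n)$, and
so has the same form as the other factors.

Let $m<n$ and $t=\de(v_m,v_n)$. Corresponding factors of $x_m$ and $x_n$ have the
same length. Hence for each position $i$ of $x_m$ there are $k\leq m$ and a letter
$c$ of $w_k$ so that
\[
x_m(i)=\max\{a,c\}\quad\text{and}\quad x_n(i)=\max\{b,c\},
\]
where $a=\de(v_m,v_k)$ and $b=\de(v_n,v_k)$. The triangle $v_m,v_n,v_k$ gives
\[
|x_m(i)-x_n(i)|\leq|a-b|\leq t\leq a\oplus b\leq x_m(i)\oplus x_n(i).
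\]
The right half of this chain shows that $\rho(x_m,x_n)\geq t$. As $w_m$ contains
$0$, there is a position with $k=m$ and $c=0$. There the two letters are $0$ and
$t$, and $0\oplus t=t$. By the left half of the chain, $x_m$ and $x_n$ are
$t$-close at that position. Hence $\rho(x_m,x_n)=t$.
\end{proof}

\section{Colouring words}\label{sec:words}

Let $\beta\D^*$ be the compact Hausdorff space of all ultrafilters on $\D^*$, with
the basic clopen sets $\{p : A\in p\}$ for $A\subseteq\D^*$. We write
$\forall^p u\ \varphi(u)$ for $\{u\in\D^*:\varphi(u)\}\in p$. For
$p,q\in\beta\D^*$ and $t\in\D$ the ultrafilters $pq$ and $p\vee t$ are defined by
\begin{align*}
A\in pq&\iff\forall^p u\ \forall^q w\ (uw\in A),\\
A\in p\vee t&\iff\forall^p u\ (u\vee t\in A).
\end{align*}
It is immediate from these formulas that the product is associative, that the maps
$p\mapsto pq$ and $p\mapsto p\vee t$ are continuous, and that the
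identities~\eqref{eq:hom} hold for ultrafilters as well. See \cite{HS} for this
standard construction and for the following lemma of Ellis and Numakura.

\begin{lem}\label{lem:ellis}
Every nonempty closed subsemigroup of $\beta\D^*$ contains an idempotent, that is
an element $e$ with $ee=e$.
\end{lem}
\begin{proof}
By compactness and Zorn's Lemma it contains a minimal nonempty closed subsemigroup
$L$. Let $e\in L$. Then $Le$ is a closed subsemigroup of $L$, so $Le=L$. Therefore
the closed subsemigroup $\{p\in L : pe=e\}$ is not empty. Hence it equals $L$ and
contains $e$.
\end{proof}

\begin{lem}\label{lem:ultra}
For every $r\in\D$ there exists $q\in\beta\D^*$ with $W_r\in q$ and
\begin{equation}\label{eq:absorb}
(q\vee t)\,q=q\quad\text{for all } t\in\D.
\end{equation}
\end{lem}
\begin{proof}
If $W_r\in q$ and $t\leq r$ then $q\vee t=q$, so that for these $t$
equation~\eqref{eq:absorb} just says $qq=q$. We use downward induction on $r$. For
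$r=\max\D$ take an idempotent in the closed semigroup $\{q : W_r\in q\}$.

Let $r<\max\D$, let $s$ be the next larger element of $\D$, and let $p$ satisfy
the lemma for $s$. In particular $pp=p=p\vee s$. Consider the closed set
\[
K=\{k\in\beta\D^* : W_r\in k\text{ and }k\vee s=p\}.
\]
It is not empty: if $f$ replaces every letter $s$ by $r$, then $f(w)\in W_r$ and
$f(w)\vee s=w$ for all $w\in W_s$, so the image of $p$ under $f$ lies in $K$. The
sets $W_rW_r$, $W_rW_s$ and $W_sW_r$ are contained in $W_r$. Together with
\eqref{eq:hom} this shows that $KK$, $Kp$ and $pK$ are contained in $K$.

It follows that $Kp$ is a nonempty semigroup. It is closed, being a continuous
image of $K$. Let $e\in Kp$ be an idempotent and put $q=pe$. Then $q\in K$. Also
$ep=e$, because $e\in Kp$ and $pp=p$. Hence
\[
qq=p(ep)e=pee=q,
\]
which is \eqref{eq:absorb} for $t\leq r$. For $t\geq s$ we have
$q\vee t=(q\vee s)\vee t=p\vee t$, and so
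\[
(q\vee t)\,q=(p\vee t)\,pe=pe=q.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:words}
For every colouring of\/ $W_0$ with finitely many colours there exists a sequence
$(w_n; n\in\omega)$ in $W_0$ so that all of the words
\[
(w_0\vee t_0)\cdots(w_{n-1}\vee t_{n-1})\,w_n
\qquad(n\in\omega,\ \ t_0,\dots,t_{n-1}\in\D)
\]
have the same colour.
\end{thm}
\begin{proof}
Let $q$ be given by Lemma~\ref{lem:ultra} for $r=0$, and let $C\subseteq W_0$ be
the colour class which belongs to $q$. Call a word $u$ {\em good} if
$\forall^q w\ (uw\in C)$. The empty word is good. If $u$ is good and $t\in\D$,
then the set $\{w : uw\in C\}$ belongs to $q=(q\vee t)q$, that is
\[
\forall^q w\ \forall^q w'\ \bigl(u\,(w\vee t)\,w'\in C\bigr).
\]
In other words, $\forall^q w\ \bigl(u(w\vee t)\text{ is good}\bigr)$. As $\D$ is
finite, it follows that for every good $u$
\[
A_u:=\{w\in W_0 : uw\in C\text{ and }u(w\vee t)\text{ is good for all }t\in\D\}
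\in q.
\]

We choose the words $w_n$ recursively, so that all members of the finite set
\[
P_n=\{(w_0\vee t_0)\cdots(w_{n-1}\vee t_{n-1}) : t_0,\dots,t_{n-1}\in\D\}
\]
are good. This holds for $P_0$, which consists of the empty word. If it holds for
$P_n$, then $\bigcap_{u\in P_n}A_u$ belongs to $q$, and we let $w_n$ be any of its
elements. Then all members of $P_{n+1}$ are good, and $uw_n\in C$ for all
$u\in P_n$, as required.
\end{proof}

\section{Colouring $\mathrm{M}$}

\begin{thm}[Sauer \cite{Sa}]\label{thm:final}
Every countable Urysohn metric space $\mathrm{M}=(M;\de)$ with a finite set of
distances is indivisible.
\end{thm}
\begin{proof}
Let $\chi:M\to 2$. By Lemma~\ref{lem:rho}, $(W_0;\rho)$ is a countable
pseudometric space with distances in $\D$, so Lemma~\ref{lem:ext} provides an
isometry $f:W_0\to M$. Apply Theorem~\ref{thm:words} to the colouring
$\chi\circ f$, and from the resulting sequence $(w_n;n\in\omega)$ form the words
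$x_n$ of \eqref{eq:code}. Then $\chi$ is constant on $\{f(x_n) : n\in\omega\}$. By
Lemma~\ref{lem:copy},
\[
\de\bigl(f(x_m),f(x_n)\bigr)=\rho(x_m,x_n)=\de(v_m,v_n)
\]
for all $m,n\in\omega$. Hence this set is a copy of $\mathrm{M}$.
\end{proof}

\end{document}
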